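\documentclass[12pt,leqno]{article}
\usepackage{amssymb,amsfonts,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\defi}{\stackrel{\text{def}}{=}}
\newcommand{\de}{\delta}
\newcommand{\s}{\sigma}
\newcommand{\eps}{\varepsilon}

\begin{document}

\begin{center}
{\large \bf ULTRAMETRICITY FROM SMALL PERTURBATIONS: \\ A SHORT PROOF AND THE EXACT THRESHOLD}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip
\begin{abstract}
We give a short proof of a theorem of Arguin and Kistler: a small Gaussian perturbation makes the extremal process of a sum of two random energy models converge to a Derrida-Ruelle cascade. Their theorem asks for a variance of order at least $\log N$, where $N$ is the size of the system. Our proof needs only that the variance diverges, and this condition is also necessary.
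\end{abstract}

\section{Introduction}

The standard route to ultrametricity in mean field spin glasses passes through a perturbation of the Hamiltonian. The perturbation is too weak to move the free energy, but it enforces the Ghirlanda-Guerra identities \cite{gg}, which imply ultrametricity by a theorem of Panchenko \cite{panchenko}. One may ask how much of the resulting geometry is created by the perturbation.

Arguin and Kistler \cite{ak} showed that the answer can be: all of it. Their example is the sum of two independent random energy models (REM), one of the nonhierarchical systems of Bolthausen and Kistler \cite{bokis,bokis_two}. It is not ultrametric. Yet after independent Gaussians of variance of order $\log N$ are added, its extremal process converges to a Derrida-Ruelle cascade \cite{ruelle}. The proof in \cite{ak} localizes both levels of the energy and then excludes non-ultrametric pairs by estimating a Gaussian integral. For the convergence itself it refers to the Chen-Stein analysis of \cite{bokis_two}. We know of no other proof.

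In this note we prove the theorem directly. Arrange the configurations in a square array. The second level of the energy then has {\it independent columns}, so the Laplace functional of any fixed number of rows is a power of a single expectation. To evaluate it one needs to know that a column rarely has two large entries, and this takes one line. A first moment bound disposes of the remaining rows. No Chen-Stein approximation and no result on hierarchical models is used. The argument works whenever the variance of the perturbation diverges, which disproves the conjecture in \cite[Remark 4.3]{ak} that the scale $\log N$ is optimal.

The ingredients have classical precedents. Taking the best rows first, and then the best entries within them, is the familiar picture of the two-level generalized REM; see Bovier and Kurkova \cite{bk} and Kistler \cite{kistler}. The first moment in Lemma \ref{other_rows} is close to the one in \cite[Lemma 4.1]{ak}. Asymptotic independence of Gaussian extremes goes back to Sibuya \cite{sibuya}, and correlations tending to one were treated by H\"usler and Reiss \cite{hr}. Lemmas \ref{column} and \ref{best_rows} are point process versions of facts in Kabluchko \cite[Section 3.2]{kabluchko}. There the first is derived from Slepian's lemma and the H\"usler-Reiss formula, and the second from Bonferroni's inequality, as it is here. Bounding a minimum by an average, as in Lemma \ref{column}, is also a standard device. What this note adds is the reduction of the spin glass problem to these facts, together with the exact threshold. All three lemmas are proved in full.

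\section{General Setting}

Let $N$ be even and $n\defi 2^{N/2}$. We identify a configuration $\s\in\{-1,1\}^N$ with a pair $(i,j)\in\{1,\dots,n\}^2$ that encodes its two halves, and call $i$ its {\it row} and $j$ its {\it column}. Limits are for $N\to\infty$ unless stated otherwise.

Point processes carry the vague topology. We write $\Rightarrow$ for weak convergence and $\mu(F)$ for $\int F\,d\mu$. We use the usual criterion \cite[Theorem 16.16]{kallenberg}: random Radon measures on a locally compact second countable Hausdorff space satisfy $\mu_N\Rightarrow\mu$ if and only if
\[
\E e^{-\mu_N(F)}\to \E e^{-\mu(F)}\quad\text{for all continuous, compactly supported } F\geq 0 .
\]

\section{The Perturbed Sum of Two Random Energy Models}

\subsection{The Hamiltonian}

Fix $a_1>a_2>0$ with $a_1+a_2=1$, and a sequence $\de_N\geq 0$ with $\de_N\to0$. Let $X^{(1)}_i$, $X^{(2)}_j$, $X^\de_{ij}$ be independent centered Gaussians with variances $Na_1$, $Na_2$, $Na_2\de_N$. The perturbed Hamiltonian and its Gibbs measure are
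\[
H_{ij}\defi X^{(1)}_i+X^{(2)}_j+X^\de_{ij},\qquad
\mathcal G_{\beta,N}(\s)\defi\frac{e^{\beta H_\s}}{\sum_\tau e^{\beta H_\tau}}\ .
\]
The overlap $q(\s,\tau)$ of two distinct configurations is $a_1$ if they share a row, $a_2$ if they share a column, and $0$ otherwise. It is the value $a_2$ that obstructs ultrametricity. Set
\[
\beta_1\defi\sqrt{\frac{\log2}{a_1}},\qquad \beta_2\defi\sqrt{\frac{\log2}{a_2}},\qquad
b=b_N\defi\frac{\beta_2}{\sqrt{1+\de_N}}\ .
\]
Then $b\to\beta_2>\beta_1$, and we take $N$ so large that $b>\beta_1$. The shifted energies are $\hat H_\s\defi H_\s-a_N$, where
\begin{equation}\label{centering}
a_N\defi\frac{m}{\beta_1}+\frac{m}{b},\qquad m\defi L-\ell,\qquad L\defi N\log 2,\qquad \ell\defi\tfrac12\log(2\pi L).
\end{equation}

\subsection{Extremal Process and Gibbs Measure}

Let $\xi^1_1>\xi^1_2>\cdots$ be the points of a Poisson process of density $\beta_1e^{-\beta_1x}dx$. Let $\Xi_i=\sum_j\de_{\xi^2_{ij}}$, $i\in\N$, be Poisson processes of density $\beta_2e^{-\beta_2x}dx$, independent of each other and of $\xi^1$. The Derrida-Ruelle cascade consists of the points $\xi_{ij}\defi\xi^1_i+\xi^2_{ij}$. We compare two marked point processes on $\R^2\times[0,1]$:
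\[
\X_N\defi\sum_{\s\neq\tau}\de_{(\hat H_\s,\,\hat H_\tau,\,q(\s,\tau))},\qquad
\X_{DR}\defi\sum_{(i,j)\neq(i',j')}\de_{(\xi_{ij},\,\xi_{i'j'},\,a_1\one_{i=i'})}\ .
\]

\begin{thm}\label{main}
$\X_N\Rightarrow\X_{DR}$ if and only if $N\de_N\to\infty$.
\end{thm}

This contains \cite[Theorem 3.4]{ak}, where $\de_N=\de\,\omega(N)$ with $\de>0$ fixed, $\omega(N)\to0$, and $N\omega(N)$ at least $\alpha\log N$ for some $\alpha>2/\log2$.

\begin{rem}
The centering printed in \cite{ak} equals $a_N+\beta_1^{-1}\log\beta_1+b^{-1}\log b$. With that choice the limit is translated by a constant, and the densities become $e^{-\beta_lx}dx$, $l=1,2$. The centering \eqref{centering} is the one that yields the densities $\beta_le^{-\beta_lx}dx$ stated in \cite{ak}, and the one that satisfies the asymptotics used in Section 4 there.
\end{rem}

The description of the Gibbs measure in \cite[Corollary 3.5]{ak} extends in the same way.

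\begin{cor}[Full Parisi Picture]\label{gibbs}
Suppose that $N\de_N\to\infty$ and $\beta>\beta_2$. Then $Z\defi\sum_{i,j}e^{\beta\xi_{ij}}$ is almost surely finite and, on $(0,\infty)^2\times[0,1]$,
\[
\sum_{\s\neq\tau}\de_{(\mathcal G_{\beta,N}(\s),\,\mathcal G_{\beta,N}(\tau),\,q(\s,\tau))}
\ \Rightarrow\
\sum_{(i,j)\neq(i',j')}\de_{(e^{\beta\xi_{ij}}/Z,\ e^{\beta\xi_{i'j'}}/Z,\ a_1\one_{i=i'})}\ .
\]
\end{cor}

The limit is the normalized cascade. By Bolthausen and Sznitman \cite{bs}, its weights are Poisson-Dirichlet with parameter $x_2=\beta_2/\beta$, and its marks are given independently by their coalescent. This is the law written $P_{x_2}\sqcap\mathcal C$ in \cite{ak}.

\section{Proofs}

Write $\hat H_{ij}=U_i+V_{ij}$, where
\[
U_i\defi X^{(1)}_i-\frac m{\beta_1},\qquad V_{ij}\defi X^{(2)}_j+X^\de_{ij}-\frac mb\ .
\]
Each of these variables is Gaussian with mean $-m/\gamma$ and variance $L/\gamma^2$, with $\gamma=\beta_1$ for $U_i$ and $\gamma=b$ for $V_{ij}$. Since $n=e^{L/2}$ and $\sqrt{2\pi L}=e^\ell$, its density $p_\gamma$ satisfies
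\begin{equation}\label{density}
n\,p_\gamma(x)=\gamma\, e^{L/2-\ell}\,e^{-(L+\gamma x-\ell)^2/2L}
=\gamma e^{-\gamma x}\,e^{-(\gamma x-\ell)^2/2L}\ \leq\ \gamma e^{-\gamma x}.
\end{equation}
For fixed $x$, the factor $e^{-(\gamma x-\ell)^2/2L}$ tends to $1$.

The array $V$ is independent of $U$, its columns are i.i.d., and its law is invariant under permutations of the rows. We may therefore {\it relabel the rows so that} $U_1>U_2>\dots>U_n$. This leaves $\X_N$ unchanged, and $V$ keeps its law and its independence of $U$. Let $\Pi_i\defi\sum_j\de_{V_{ij}}$ be the point process of row $i$.

Except in the proof of necessity, we assume that $N\de_N\to\infty$, that is,
\[
d=d_N\defi\sqrt{Na_2\de_N/2}\to\infty .
\]
The first lemma contains the whole effect of the perturbation.

\begin{lem}\label{column}
For every $t\in\R$, \ $n\,\prob[V_{11}>t,\,V_{21}>t]\leq 7e^{-b(t+d)}$.
\end{lem}

\begin{proof}
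Let $S=(V_{11}+V_{21})/2$ and $D=(V_{11}-V_{21})/2$. These are jointly Gaussian and uncorrelated, hence independent. Moreover $D=(X^\de_{11}-X^\de_{21})/2$ is centered with variance $d^2$, so $\prob[D>d]>1/7$. Since $S+D=V_{11}$,
\[
\prob[V_{11}>t,\,V_{21}>t]\leq\prob[S>t]\leq 7\,\prob[S>t,\,D>d]\leq 7\,\prob[V_{11}>t+d].
\]
Now apply \eqref{density}.
\end{proof}

\begin{lem}\label{best_rows}
For fixed $k$, \ $(U_i,\Pi_i)_{i\leq k}\Rightarrow(\xi^1_i,\Xi_i)_{i\leq k}$.
\end{lem}

\begin{proof}
By independence we may treat $U$ and $\Pi$ separately. The statement for $U$ is the classical one for the REM. Indeed, the numbers of $U_i$ in finitely many disjoint intervals, each bounded below, are multinomial. By \eqref{density} they converge to the corresponding Poisson counts of $\xi^1$. Since $U_i>x$ means that $(x,\infty)$ contains at least $i$ points, $(U_i)_{i\leq k}\Rightarrow(\xi^1_i)_{i\leq k}$.

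Next let $f_1,\dots,f_k\geq0$ be continuous with compact support in $(t,\infty)$, and put $y_i=1-e^{-f_i(V_{i1})}$. As $y_i\in[0,1]$,
\[
0\leq\prod_{i\leq k}(1-y_i)-\Big(1-\sum_{i\leq k}y_i\Big)\leq\sum_{i<i'\leq k}y_iy_{i'}\ .
\]
The right side has mean $o(1/n)$ by Lemma \ref{column}. By \eqref{density}, $n\E y_i$ tends to $c_i\defi\int(1-e^{-f_i(x)})\beta_2e^{-\beta_2x}dx$. The columns are i.i.d., so
\[
\E e^{-\sum_i\Pi_i(f_i)}=\Big(\E\prod_{i\leq k}(1-y_i)\Big)^n
=\Big(1-\frac{c_1+\dots+c_k+o(1)}{n}\Big)^n\to\prod_{i\leq k}e^{-c_i}.
\]
This is the Laplace functional of $(\Xi_1,\dots,\Xi_k)$.
\end{proof}

The remaining rows are controlled by $W_k\defi\sum_{i>k}e^{bU_i}$, $k\geq0$.

\begin{lem}\label{other_rows}
For every Borel function $h\geq0$,
\begin{equation}\label{intensity}
\E\Big[\sum_{i>k}\sum_jh(\hat H_{ij})\,\Big|\,U\Big]\leq W_k\int h(x)\,be^{-bx}dx .
\end{equation}
Moreover $W_0$ is tight, and $\lim_{k\to\infty}\limsup_N\prob[W_k>\eps]=0$ for every $\eps>0$.
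\end{lem}

\begin{proof}
By \eqref{density}, row $i$ contributes at most $\int h(U_i+v)be^{-bv}dv$. Substituting $x=U_i+v$ gives \eqref{intensity}.

Fix $r\in\R$. By \eqref{density}, the mean number of $U_i$ above $r$ is at most $e^{-\beta_1r}$, and
\[
\E\sum_ie^{bU_i}\one_{U_i\leq r}\leq\int_{-\infty}^r\beta_1e^{(b-\beta_1)x}dx .
\]
Distinguish the cases $U_{k+1}>r$ and $U_{k+1}\leq r$, and use Markov's inequality in each. For every $w>0$ this gives
\[
\prob[W_k>w]\leq\frac{e^{-\beta_1r}}{k+1}+\frac{\beta_1e^{(b-\beta_1)r}}{w\,(b-\beta_1)}\ .
\]
Recall that $b\to\beta_2>\beta_1$. For the tightness, take $k=0$, then $r$ large, then $w$ large. For the last claim, take $w=\eps$ and let $N\to\infty$, $k\to\infty$, $r\to-\infty$ in this order.
\end{proof}

\begin{rem}\label{cascade}
This proof uses only the bounds on the intensities and the independence of the two levels. It thus applies to the cascade, with $\beta_2$ in place of $b$. In particular $\sum_ie^{\beta_2\xi^1_i}<\infty$ almost surely, and $\X_{DR}$ is locally finite.
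\end{rem}

\noindent{\bf Proof of Theorem \ref{main}.} {\it Sufficiency.} Let $F\geq0$ be continuous with compact support in $(t,\infty)^2\times[0,1]$. Call $\s$ {\it high} if $\hat H_\s>t$; only pairs of high configurations contribute to $\X_N(F)$. Fix $k$ and consider two events:
\begin{itemize}
\item[$A$:] some row $i>k$ contains a high configuration;
\item[$B$:] some column contains two high configurations in the first $k$ rows.
\end{itemize}
Apply \eqref{intensity} with $h=\one_{(t,\infty)}$ to $A$. For $B$, either $U_1>d/2$, or both configurations have $V_{ij}>t-d/2$ and Lemma \ref{column} applies. Hence, for every $\eps>0$,
\[
\prob[A]\leq\prob[W_k>\eps]+\eps e^{-bt},\qquad
\prob[B]\leq e^{-\beta_1d/2}+7k^2e^{-b(t+d/2)} .
\]
By Lemma \ref{other_rows} and since $d\to\infty$,
\begin{equation}\label{bad}
\lim_{k\to\infty}\limsup_N\prob[A\cup B]=0 .
\end{equation}

Outside $A\cup B$, all high configurations lie in the first $k$ rows, and any two of them have overlap $a_1\one_{i=i'}$. There we have $\X_N(F)=\Phi_k(U,\Pi)$, where
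\begin{align*}
\Phi_k(u,\pi)\defi{}&\sum_{i,i'\leq k}\iint F(u_i+x,\,u_{i'}+y,\,a_1\one_{i=i'})\,\pi_i(dx)\,\pi_{i'}(dy)\\
&-\sum_{i\leq k}\int F(u_i+x,\,u_i+x,\,a_1)\,\pi_i(dx).
\end{align*}
The second sum removes the terms $\s=\tau$, so $\Phi_k\geq0$ on point measures. Translations and products of Radon measures are vaguely continuous, so $\Phi_k$ is continuous. Lemma \ref{best_rows} now gives
\[
\limsup_N\Big|\E e^{-\X_N(F)}-\E e^{-\Phi_k(\xi^1,\Xi)}\Big|\leq\limsup_N\prob[A\cup B].
\]
As $k\to\infty$, $\Phi_k(\xi^1,\Xi)$ increases to $\X_{DR}(F)$. By \eqref{bad}, $\E e^{-\X_N(F)}\to\E e^{-\X_{DR}(F)}$, as required.

\medskip
{\it Necessity.} Suppose that $N\de_N$ is bounded along a subsequence, and let the column $J$ maximize $X^{(2)}_j$. For $i=1,2$,
\[
\hat H_{iJ}=U_i+\Big(X^{(2)}_J-\frac m{\beta_2}\Big)+X^\de_{iJ}-\frac m{\beta_2}\big(\sqrt{1+\de_N}-1\big).
\]
The first two terms are tight by the REM statement in the proof of Lemma \ref{best_rows}, which does not involve $\de_N$. The third is a centered Gaussian of variance $Na_2\de_N$, because its indices are chosen independently of $X^\de$. The fourth is $O(N\de_N)$. So there is a $T$ such that, along the subsequence, both $\hat H_{1J}$ and $\hat H_{2J}$ lie in $[-T,T]$ with probability at least $1/2$. These two configurations have overlap $a_2$. Choose a test function $F\geq0$ that equals $1$ on $[-T,T]^2\times\{a_2\}$ and vanishes at the marks $0$ and $a_1$. Then $\prob[\X_N(F)\geq1]\geq1/2$ along the subsequence, while $\X_{DR}(F)=0$. \hfill$\square$

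\bigskip
\noindent{\bf Proof of Corollary \ref{gibbs}.} Let $Z_N\defi\sum_\s e^{\beta\hat H_\s}$, so that $\mathcal G_{\beta,N}(\s)=e^{\beta\hat H_\s}/Z_N$. The map that sends $(\mu,z)$, $z>0$, to the image of $\mu$ under $(x,y,q)\mapsto(e^{\beta x}/z,\,e^{\beta y}/z,\,q)$ is vaguely continuous. It is therefore enough to show that $Z<\infty$ and $(\X_N,Z_N)\Rightarrow(\X_{DR},Z)$.

Let $h_T$ be continuous and compactly supported, with $0\leq h_T(x)\leq e^{\beta x}$ everywhere and $h_T(x)=e^{\beta x}$ on $[-T,T]$. Put $Z_{N,T}=\sum_\s h_T(\hat H_\s)$ and $Z_T=\sum_{i,j}h_T(\xi_{ij})$. In the proof of sufficiency, take $t$ below the support of $h_T$ and add $s\sum_{i\leq k}\int h_T(u_i+x)\pi_i(dx)$ to $\Phi_k$, where $s\geq0$. This gives $\E e^{-\X_N(F)-sZ_{N,T}}\to\E e^{-\X_{DR}(F)-sZ_T}$, that is,
\[
(\X_N,Z_{N,T})\Rightarrow(\X_{DR},Z_T).
\]
To remove the cutoff, apply \eqref{intensity} with $k=0$ and $h(x)=\one_{x>T}+\eps^{-1}e^{\beta x}\one_{x<-T}$:
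\[
\prob\big[Z_N-Z_{N,T}>\eps\,\big|\,U\big]\leq W_0\Big(e^{-bT}+\frac{b\,e^{-(\beta-b)T}}{\eps(\beta-b)}\Big).
\]
Since $W_0$ is tight and $\beta>\beta_2\geq b$, we get $\lim_{T\to\infty}\limsup_N\prob[Z_N-Z_{N,T}>\eps]=0$. By Remark \ref{cascade} the same bound holds for the cascade, so $Z<\infty$ almost surely and $Z_T\to Z$ in probability. Letting $N\to\infty$ and then $T\to\infty$, as permitted by \cite[Theorem 3.2]{billingsley}, completes the proof. \hfill$\square$

\end{document}
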